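\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ic}{\int_{\partial \D}}
\newcommand{\lb}{\overline{\lambda}}
\DeclareMathOperator{\Real}{Re}

\title[The Central Limit Theorem for Inner Functions]{A Short Proof of the Central Limit Theorem for Inner Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Central Limit Theorem of Nicolau and Soler i Gibert for iterates of an inner function is given a short proof, under the sharp condition on the coefficients. The argument rests on a quotient of two Riesz products whose integral is exactly one.
\end{abstract}

\maketitle

\section{Introduction and main results}

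Let $m$ be normalized Lebesgue measure on the boundary of the unit disc $\D$. An analytic function $f\colon \D \to \D$ is inner when its radial limits, again written $f$, are unimodular $m$-almost everywhere (see \cite{Gar}). If $f(0)=0$, the boundary map preserves $m$, so the iterates $f^n = f \circ \dots \circ f$ form a stationary sequence of random variables on $\partial \D$. For $f(z)=z^2$ their linear combinations are lacunary sums, whose asymptotic normality is due to Salem and Zygmund \cite{SZ}.

Nicolau and Soler i Gibert \cite{NS1} proved a Central Limit Theorem for $\sum a_n f^n$ for every such $f$ other than a rotation, and later found the sharp hypothesis on the coefficients \cite{NS2}. Both proofs split the sum into blocks and estimate correlations of all orders with Aleksandrov-Clark measures. Sums with constant coefficients have been treated with transfer operators by Aaronson and Nadkarni \cite{AN} and by Ivrii and Urba\'nski \cite{IU}. A much shorter proof of the sharp theorem was found by Chen, Fu, Lin and Qiu \cite{CFLQ}, who reduce it to the martingale Central Limit Theorem of Brown and Eagleson \cite{BE}. Their martingale also yields a Berry-Esseen bound \cite{CFLQ} and a Law of the Iterated Logarithm \cite{KT}. The purpose of this note is to give a direct proof, whose only probabilistic ingredient is L\'evy's Continuity Theorem.

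As in \cite{NS2}, measurable functions $g_N$ on $\partial \D$ are said to converge in distribution to a standard complex normal variable when
\begin{equation*}
    m(\{g_N \in K\}) \longrightarrow \frac{1}{2\pi} \int_K e^{-|w|^2/2}\, dA(w)
\end{equation*}
for each Borel set $K \subset \C$ whose boundary has area zero. L\'evy's theorem \cite[Section~29]{Bil} says that this happens if and only if
\begin{equation}
    \label{eq:Levy}
    \lim_{N \to \infty} \ic e^{i \Real (\overline{t} g_N)}\, dm = e^{-|t|^2/2}, \quad t \in \C .
\end{equation}
Throughout the paper, $f$ is an inner function which fixes the origin and is not a rotation, and $\lambda = f'(0)$. By Schwarz's Lemma, $|\lambda|<1$.

\begin{theorem}[Nicolau and Soler i Gibert]
    \label{thm:Main}
    Given complex numbers $a_1, a_2, \ldots$, put $S_N^2 = \sum_{n=1}^N |a_n|^2$ and
    \begin{equation}
        \label{eq:Variance}
        \sigma_N^2 = S_N^2 + 2 \Real \sum_{k=1}^{N-1} \lambda^k \sum_{n=1}^{N-k} \overline{a_n} a_{n+k} .
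    \end{equation}
    If
    \begin{equation}
        \label{eq:Hypothesis}
        \lim_{N \to \infty} \frac{\max_{n \leq N} |a_n|}{S_N} = 0,
    \end{equation}
    then $\sqrt{2}\, \sigma_N^{-1} \sum_{n=1}^N a_n f^n$ converges in distribution to a standard complex normal variable.
\end{theorem}

The assumption in \cite{NS1} is that $\max_{n \leq N} |a_n|^2 / S_N^{1-\eta} \to 0$ for some $\eta>0$. It implies \eqref{eq:Hypothesis} because $S_N$ is nondecreasing. The assumptions in \cite{NS2}, namely $S_N \to \infty$ and $|a_N|/S_N \to 0$, also imply \eqref{eq:Hypothesis}: for fixed $k$, the quotient there is at most $\max_{n \leq k} |a_n|/S_N + \sup_{n>k} |a_n|/S_n$.

The June 2020 arXiv version of \cite{NS1} has two slips in the statement, both corrected in \cite{NS2} and here. The normalizing factor is printed as $1/(\sqrt{2}\sigma_N)$, which gives second moment $1/2$, while the limit law has second moment $2$. Also, all measurable sets $K$ are allowed, although for $f(z)=z^2$ the normalized sums take their values in a countable union of curves of area zero.

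We deduce Theorem \ref{thm:Main} from an explicit inequality for finite sums. The symbol $\|\cdot\|_p$ stands for the norm of $L^p(m)$.

\begin{theorem}
    \label{thm:Estimate}
    Every finite sum $F = \sum_{n=1}^N a_n f^n$ satisfies
    \begin{equation*}
        \left| \ic e^{i \Real F}\, dm - e^{-\|F\|_2^2/4} \right|
        \leq \frac{\max_{n} |a_n|}{1-|\lambda|} \exp \left( \frac{\|F\|_2^2}{1-|\lambda|^2} \right).
    \end{equation*}
\end{theorem}

Since the bound does not involve $N$, it also gives the theorem for tails in \cite{NS2}.

\begin{theorem}[Nicolau and Soler i Gibert]
    \label{thm:Tails}
    Suppose that $\sum |a_n|^2 < \infty$ and that $|a_N|^2 / \sum_{n \geq N} |a_n|^2 \to 0$. Put $\sigma(N) = \| \sum_{n \geq N} a_n f^n \|_2$. Then $\sqrt{2}\, \sigma(N)^{-1} \sum_{n \geq N} a_n f^n$ converges in distribution to a standard complex normal variable.
\end{theorem}

The proof of Theorem \ref{thm:Estimate} uses two identities. The first says that, for $b_0=0$ and arbitrary complex numbers $b_1, \ldots, b_N$,
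\begin{equation}
    \label{eq:Product}
    \ic \prod_{n=1}^N \frac{1 + i \Real (b_n f^n)}{1 + i \Real (\lb b_{n-1} f^n)}\, dm = 1 .
\end{equation}
The second is a formula for the $L^2$ norm of a partial sum. Choose $b_n = a_n + \lb b_{n-1}$ and expand the logarithm of the product. The linear terms add up to $i \Real F$ and the constant terms to exactly $\|F\|_2^2/4$. Apart from a cubic error, what remains is a linear combination of the squares $(f^n)^2$, and the same norm formula shows that it is small.

Several ingredients come from earlier work. Comparing $e^{ix}$ with $1+ix$ in order to reach a product of known mean is the method of Salem and Zygmund \cite{SZ}, extended to martingales by McLeish \cite{McL}. Dividing each factor by its conditional expectation is a standard way to get a product of mean one; compare \cite{JKM}. Lemma \ref{lemma:Factor} below is equivalent to the formula for the first moment of the Aleksandrov-Clark measures used in \cite{NS1}, and to the fact that $f^n - \lb f^{n+1}$ are reverse martingale differences \cite{CFLQ}. The coefficients $b_n$ and the case $j=1$ of Lemma \ref{lemma:Norm} are in \cite[Section~2]{CFLQ}. The contribution of this note is the use of the quotient \eqref{eq:Product}. Each of its factors involves a single iterate, so the expansion contains no products of different iterates. This removes the conditional second moments and the martingale limit theorem of \cite{CFLQ}, and the weak law of large numbers used there is reduced to the one-line estimate \eqref{eq:Squares}. We do not recover their Berry-Esseen bound.

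Section \ref{sec:Product} establishes \eqref{eq:Product} and Section \ref{sec:Norms} the norm formula. The three theorems are proved in Section \ref{sec:Proofs}.

\section{Riesz products and Property \eqref{eq:Product}}
\label{sec:Product}

For $b \in \C$ consider the Riesz factor
\begin{equation*}
    P_b(z) = 1 + i \Real (bz), \quad z \in \partial \D .
\end{equation*}
It has mean one and satisfies $1 \leq |P_b| \leq e^{|b|^2/2}$. The first lemma says that $f$ carries the measure $P_b\, dm$ to another measure of the same form.

\begin{lemma}
    \label{lemma:Factor}
    If $b \in \C$ and $h$ is a bounded Borel function on $\partial \D$, then
    \begin{equation*}
        \ic P_b \cdot (h \circ f)\, dm = \ic P_{\lb b} \cdot h\, dm .
    \end{equation*}
\end{lemma}
\begin{proof}
    A finite complex measure on the circle is determined by its Fourier coefficients, so it is enough to take $h=g$ and $h=\overline{g}$ with $g(z)=z^k$, $k \geq 0$. For any bounded analytic function $g$, Cauchy's formula gives
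    \begin{equation*}
        \ic P_b\, g\, dm = g(0) + \frac{i}{2}\, \overline{b}\, g'(0), \qquad
        \ic P_b\, \overline{g}\, dm = \overline{g(0)} + \frac{i}{2}\, b\, \overline{g'(0)} .
    \end{equation*}
    Replacing $g$ by $g \circ f$ keeps $g(0)$ and multiplies $g'(0)$ by $\lambda$. In both formulas this has the same effect as replacing $b$ by $\lb b$.
\end{proof}

The case $b=0$ is the invariance of $m$. It implies the familiar fact that $g \circ f$ can be formed in the disc or on the circle with the same result almost everywhere: this is clear for polynomials $g$, and it extends to $g \in H^2$ by density. We use this for the iterates without further comment.

\begin{lemma}
    \label{lemma:Product}
    Identity \eqref{eq:Product} holds for $b_0=0$ and all $b_1, \ldots, b_N \in \C$.
\end{lemma}
\begin{proof}
    Define bounded functions by $H_{N+1}=1$ and
    \begin{equation*}
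        H_n = \frac{P_{b_n}}{P_{\lb b_{n-1}}} \cdot (H_{n+1} \circ f), \quad n = N, \ldots, 1 .
    \end{equation*}
    The integrand in \eqref{eq:Product} is $H_1 \circ f$, which has the same integral as $H_1$. By Lemma \ref{lemma:Factor},
    \begin{equation*}
        \ic P_{\lb b_{n-1}} H_n\, dm = \ic P_{b_n} \cdot (H_{n+1} \circ f)\, dm = \ic P_{\lb b_n} H_{n+1}\, dm .
    \end{equation*}
    Since $P_0=1$, chaining these equalities gives $\int H_1\, dm = \int P_{\lb b_N}\, dm = 1$.
\end{proof}

\section{Norms of Partial Sums}
\label{sec:Norms}

Write $(f^n)^j$ for the $j$-th power of the $n$-th iterate; only $j=1$ and $j=2$ will be needed. Invariance of $m$ and the mean value property give
\begin{equation}
    \label{eq:Covariance}
    \ic (f^n)^j\, \overline{(f^k)^j}\, dm = \ic \left( \frac{f^{n-k}(z)}{z} \right)^j dm(z) = \lambda^{j(n-k)}, \quad k \leq n .
\end{equation}
In particular, \eqref{eq:Variance} says that $\sigma_N = \|\sum_{n=1}^N a_n f^n\|_2$.

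\begin{lemma}
    \label{lemma:Norm}
    Let $j \geq 1$ and $\mu = \lb^{\,j}$. For $c_0=0$ and all $c_1, \ldots, c_N \in \C$,
    \begin{equation*}
        \bigg\| \sum_{n=1}^N (c_n - \mu c_{n-1}) (f^n)^j \bigg\|_2^2 = \sum_{n=1}^N \left( |c_n|^2 - |\mu c_{n-1}|^2 \right).
    \end{equation*}
\end{lemma}
\begin{proof}
    Put $x_n = c_n - \mu c_{n-1}$ and $G_n = \sum_{k=1}^n x_k (f^k)^j$, with $G_0=0$. By \eqref{eq:Covariance}, the scalar product of $G_{n-1}$ with $(f^n)^j$ is the telescoping sum $\sum_{k<n} \mu^{n-k} x_k = \mu c_{n-1}$. Hence
    \begin{equation*}
        \|G_n\|_2^2 - \|G_{n-1}\|_2^2 = |x_n|^2 + 2 \Real (\overline{x_n}\, \mu c_{n-1}) = |c_n|^2 - |\mu c_{n-1}|^2 ,
    \end{equation*}
    and it remains to sum over $n$.
\end{proof}

To a sum $F = \sum_{n=1}^N a_n f^n$ we attach the numbers
\begin{equation}
    \label{eq:Coefficients}
    b_0 = 0, \qquad b_n = a_n + \lb b_{n-1}, \qquad B = \sum_{n=1}^N |b_n|^2, \qquad \beta = \max_{n \leq N} |b_n| .
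\end{equation}
Lemma \ref{lemma:Norm} with $j=1$ and the triangle inequality give, respectively,
\begin{equation}
    \label{eq:Bounds}
    (1-|\lambda|^2) B \leq \|F\|_2^2 \leq B, \qquad (1-|\lambda|) \beta \leq \max_{n \leq N} |a_n| .
\end{equation}
The triangle inequality in $\ell^2$ also gives $(1-|\lambda|) \sqrt{B} \leq S_N \leq (1+|\lambda|) \sqrt{B}$, so
\begin{equation}
    \label{eq:Comparison}
    \frac{1-|\lambda|}{1+|\lambda|}\, S_N^2 \leq \|F\|_2^2 \leq \frac{S_N^2}{(1-|\lambda|)^2} .
\end{equation}

\section{Proofs of the Theorems}
\label{sec:Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:Estimate}]
    Let $b_n$, $B$ and $\beta$ be as in \eqref{eq:Coefficients}, and let $\Pi$ be the product in \eqref{eq:Product}.

    \textit{1. Expanding the Logarithm.}
    For real $x$, the function $\log(1+ix) - ix - x^2/2$ vanishes at $0$ and has derivative $-ix^2/(1+ix)$, so its modulus is at most $|x|^3/3$. Taking $x = \Real(bz)$ with $|z|=1$, we get
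    \begin{equation*}
        \left| \log P_b(z) - i \Real (bz) - \frac{|b|^2}{4} - \frac{\Real (b^2 z^2)}{4} \right| \leq \frac{|b|^3}{3} .
    \end{equation*}
    Use this at the point $f^n(z)$ with $b=b_n$ and with $b = \lb b_{n-1}$, subtract, and sum over $n$. The linear terms give $i \Real F$ by \eqref{eq:Coefficients}. The constant terms give $\|F\|_2^2/4$ by Lemma \ref{lemma:Norm} with $j=1$. Thus
    \begin{equation}
        \label{eq:Expansion}
        \Pi = \exp \left( i \Real F + \frac{\|F\|_2^2}{4} + R \right), \qquad
        |R| \leq \frac{|G|}{4} + \frac{2}{3} \sum_{n=1}^N |b_n|^3 ,
    \end{equation}
    where $G = \sum_{n=1}^N ( b_n^2 - \lb^{\,2} b_{n-1}^2 ) (f^n)^2$.

    \textit{2. Estimating the Remainder.}
    Lemma \ref{lemma:Norm} with $j=2$ and $c_n = b_n^2$ shows that
    \begin{equation}
        \label{eq:Squares}
        \|G\|_2^2 \leq \sum_{n=1}^N |b_n|^4 \leq \beta^2 B .
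    \end{equation}
    Since $\sqrt{B}$ and $B$ are both at most $e^{B/2}$, we obtain
    \begin{equation*}
        \|R\|_1 \leq \frac{\beta \sqrt{B}}{4} + \frac{2 \beta B}{3} \leq \beta e^{B/2} .
    \end{equation*}
    The bounds $1 \leq |P_b| \leq e^{|b|^2/2}$ and \eqref{eq:Expansion} give $|e^R| \leq |\Pi| \leq e^{B/2}$. Therefore
    \begin{equation*}
        |e^R - 1| \leq |R| \max \{1, |e^R|\} \leq e^{B/2} |R| .
    \end{equation*}

    \textit{3. Integrating.}
    By Lemma \ref{lemma:Product} and \eqref{eq:Expansion}, the integral of $e^{i \Real F + R}$ equals $e^{-\|F\|_2^2/4}$. Consequently
    \begin{equation*}
        \left| \ic e^{i \Real F}\, dm - e^{-\|F\|_2^2/4} \right| \leq \|1 - e^R\|_1 \leq \beta e^{B},
    \end{equation*}
    and \eqref{eq:Bounds} turns this into the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
    Fix $t \in \C$ and let $g_N = \sqrt{2}\, \sigma_N^{-1} \sum_{n=1}^N a_n f^n$. Theorem \ref{thm:Estimate} applied to $F = \overline{t} g_N$, for which $\|F\|_2^2 = 2|t|^2$, yields
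    \begin{equation*}
        \left| \ic e^{i \Real (\overline{t} g_N)}\, dm - e^{-|t|^2/2} \right|
        \leq \frac{\sqrt{2}\, |t|}{1-|\lambda|} \exp \left( \frac{2|t|^2}{1-|\lambda|^2} \right) \frac{\max_{n \leq N} |a_n|}{\sigma_N} .
    \end{equation*}
    The last quotient tends to $0$ by \eqref{eq:Hypothesis} and \eqref{eq:Comparison}. This is \eqref{eq:Levy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Tails}]
    By \eqref{eq:Comparison}, the series $\sum a_n f^n$ converges in $L^2(m)$. As $|e^{ix}-e^{iy}| \leq |x-y|$ for real $x$ and $y$, both Theorem \ref{thm:Estimate} and \eqref{eq:Comparison} pass to the limit and hold for square summable sequences of coefficients. The preceding proof then applies to the tails, because
    \begin{equation*}
        \frac{\sup_{n \geq N} |a_n|^2}{\sum_{k \geq N} |a_k|^2} \leq \sup_{n \geq N} \frac{|a_n|^2}{\sum_{k \geq n} |a_k|^2} \longrightarrow 0 . \qedhere
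    \end{equation*}
\end{proof}

\begin{thebibliography}{CFLQ26}

\bibitem[AN23]{AN}
J. Aaronson and M. Nadkarni, \emph{Dynamics of inner functions revisited}, arXiv:2305.15278.

\bibitem[Bil95]{Bil}
P. Billingsley, \emph{Probability and measure}, third edition, Wiley, New York, 1995.

\bibitem[BE71]{BE}
B. M. Brown and G. K. Eagleson, \emph{Martingale convergence to infinitely divisible laws with finite variances}, Trans. Amer. Math. Soc. 162 (1971), 449--453.

\bibitem[CFLQ26]{CFLQ}
Y. Chen, X. Fu, Z. Lin and Y. Qiu, \emph{Normal approximation for iterated inner functions}, arXiv:2604.16002.

\bibitem[Gar07]{Gar}
J. B. Garnett, \emph{Bounded analytic functions}, Graduate Texts in Mathematics 236, Springer, New York, 2007.

\bibitem[IU23]{IU}
O. Ivrii and M. Urba\'nski, \emph{Inner functions, composition operators, symbolic dynamics and thermodynamic formalism}, arXiv:2308.16063.

\bibitem[JKM82]{JKM}
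J. Jacod, A. K{\l}opotowski and J. M\'emin, \emph{Th\'eor\`eme de la limite centrale et convergence fonctionnelle vers un processus \`a accroissements ind\'ependants: la m\'ethode des martingales}, Ann. Inst. H. Poincar\'e Sect. B 18 (1982), 1--45.

\bibitem[KT26]{KT}
P. Kumar and R. Tripathi, \emph{Law of iterated logarithm for inner functions}, arXiv:2607.20164.

\bibitem[McL74]{McL}
D. L. McLeish, \emph{Dependent central limit theorems and invariance principles}, Ann. Probab. 2 (1974), 620--628.

\bibitem[NS22]{NS1}
A. Nicolau and O. Soler i Gibert, \emph{A Central Limit Theorem for inner functions}, Adv. Math. 401 (2022), 108318; arXiv:2006.12105.

\bibitem[NS23]{NS2}
A. Nicolau and O. Soler i Gibert, \emph{The Central Limit Theorem for inner functions II}, arXiv:2305.02042.

\bibitem[SZ47]{SZ}
R. Salem and A. Zygmund, \emph{On lacunary trigonometric series}, Proc. Nat. Acad. Sci. U.S.A. 33 (1947), 333--338.

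\end{thebibliography}

\end{document}
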